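\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarkth}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\I{\mathbb{I}}
\def\J{\mathbb{J}}
\def\A{\mathbb{A}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\E{\mathcal{E}}
\def\nh{{\mathrm{nh}}}
\def\red{{\mathrm{red}}}
\def\sep{{\mathrm{sep}}}
\def\Jac{{\mathrm{Jac}}}

\title{Integration of the Chaplygin ball with a gyrostat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
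The Chaplygin ball carrying a gyrostat has been known to be integrable since the 1980s, but its explicit integration has remained open. We separate the variables of this system and solve it in theta functions of genus two. The spectral parameter also parametrizes a line of {\it gauge transformations} of the nonholonomic bracket, and the separating variables are canonical for the bracket on this line that turns the vertical momentum into a Casimir. The same formulas integrate the gyrostat in a spherical support and the Veselova problem with a gyrostat.
\end{abstract}

\tableofcontents

\section{Introduction}

A nonholonomic system with an invariant measure and sufficiently many conserved quantities is integrable in the sense of the Euler--Jacobi theorem: its motion takes place on two-dimensional tori and becomes linear after a change of time. That theorem does not provide separating variables, nor does it identify the functions that describe the motion. Finding them is the problem of {\em explicit integration}.

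This paper solves that problem for a balanced ball that carries a rotor and rolls on a plane without slipping. To show that our separating variables are canonical we use the idea, developed by Balseiro \cite{Balseiro} and independently by Garc\'ia-Naranjo and Montaldi \cite{GM}, of modifying the nonholonomic bracket by a gauge transformation so that a conserved momentum becomes a Casimir. In those works a single gauge transformation is selected in order to hamiltonize the system. We keep the whole line spanned by it, and we show that the coordinate on this line is a spectral parameter.

We now describe the problem and the results in more detail.

\medskip
\noindent{\bf The Chaplygin ball with a gyrostat}

Consider a ball whose center of mass is its geometric center, with inertia tensor $\I$ and with a rotor of constant momentum $K$ in the body frame. Let $D$ be the total mass times the square of the radius. If $\omega$ is the angular velocity and $\gamma$ is the vertical unit vector, both in the body frame, the equations of motion are
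\begin{equation}\label{Eq:Intro}
\dot M=M\times\omega,\qquad \dot\gamma=\gamma\times\omega,\qquad M=\I\omega+D\,\gamma\times(\omega\times\gamma)+K.
\end{equation}

For $K=0$, Chaplygin \cite{Chaplygin} integrated \eqref{Eq:Intro} in hyperelliptic quadratures. Duistermaat \cite{Duistermaat} proved the algebraic integrability of that case, and Borisov and Mamaev \cite{BM} hamiltonized it; see also \cite{Naranjo,Tsiganov}. For $D=0$ one obtains the free gyrostat, solved by Volterra \cite{Volterra}. The study of axisymmetric balls with the rotor on the axis goes back to Bobylev \cite{Bobylev}.

For arbitrary $\I$ and $K$, Markeev \cite{Markeev} showed that \eqref{Eq:Intro} is integrable in the Euler--Jacobi sense. Later work described the bifurcations and singular solutions \cite{Moskvin} and gave a conformally hamiltonian form of the equations \cite{BBM}. Two related systems are in a similar situation. The body in a spherical support, introduced by Fedorov \cite{Fedorov88}, was integrated by Borisov, Kilin and Mamaev \cite{BKM}, who also proved that it remains integrable when a rotor is added. The Veselova problem \cite{VV} remains integrable with a rotor and an affine constraint \cite{BBM}. As far as we know, none of these three systems has been explicitly integrated for a general body with $K\neq0$.

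The obstacle to Chaplygin's method is easy to state. He replaces $M$ and $\gamma$ by constant linear combinations of them, and this works because the energy is built from two vectors that are fixed in space. With a rotor, the energy is built from $M-K$ and $\gamma$, and $M-K$ is not fixed in space.

\medskip
\noindent{\bf Results: gauge transformations and separation of variables}

We treat a class of systems on $SO(3)$ that depend on a tensor $\I$ and a vector $K$ fixed in the body, and on a tensor $\J$ fixed in space. For the rolling ball, $\J$ has eigenvalues $D,D,0$. The total momentum $N$ in the space frame and the energy $h$ are conserved. To these data we attach the polynomial of degree six
\begin{equation}\label{Eq:f}
f(\lambda)=\det(\I-\lambda)\det(\J+\lambda)\Big[2h-\big(K,(\I-\lambda)^{-1}K\big)-\big(N,(\J+\lambda)^{-1}N\big)\Big].
\end{equation}

For every motion that is not a permanent rotation, we construct a $2\times 2$ Lax pair with spectral curve $y^2=f(\lambda)$ (Prop.~\ref{P:Lax}). We also construct two points $(\lambda_j,y_j)$ on this curve that, after an explicit change of time $t\mapsto\tau$, satisfy
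\[
\frac{d\lambda_1}{d\tau}=\frac{2y_1}{\lambda_1-\lambda_2},\qquad \frac{d\lambda_2}{d\tau}=\frac{2y_2}{\lambda_2-\lambda_1}
\]
(Thm.~\ref{T:Separation}). The roots of $f$ are simple for all but finitely many energies, unless the data have an axial symmetry (Prop.~\ref{P:Generic}). In that case the motion is linear on the Jacobian of the curve (Thm.~\ref{T:Linear}), and the angular velocity and the attitude of the body are explicit rational functions of the six odd theta functions (Thm.~\ref{T:Theta}). The physical time and the position of the ball are then obtained by quadratures.

Gauge transformations enter in two ways. Each 2-form $\varpi_\mu$ of the line has a characteristic vector field on the level sets of $N$, and this vector field turns out to be constant on the Jacobian, in the direction of the curve at $\lambda=\mu$. Moreover, for the rolling ball the value $\mu=-D$ gives the bracket with a Casimir, and $\lambda_1,\lambda_2$ are part of a system of Darboux coordinates for it (Thm.~\ref{T:Darboux}). The other two systems are integrated in Corollaries \ref{C:Support} and \ref{C:Veselova}.

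The algebraic tools are classical. The energy surfaces turn out to lie on singular surfaces of quadratic line complexes, whose relation with curves of genus two goes back to Kummer and Klein (see \cite{Hudson,GH} and Remark~\ref{R:Kummer}). The triple of polynomials in Section~\ref{Ss:Lax} is modeled on the treatment of the Neumann system by Jacobi and Mumford \cite{Mumford}; see also \cite{Knorrer,Vanhaecke}. What is new is the pencil of quadrics attached to the nonholonomic gyrostat, and its consequences for the dynamics.

\section{Nonholonomic gyrostats: gauge transformations and conserved quantities}

\subsection{Preliminaries: the equations of motion}

We denote by $(\cdot,\cdot)$ the euclidean product on $\R^3$ and we write $\hat a\,b=a\times b$. Fix a positive definite symmetric matrix $\I$, a positive semidefinite symmetric matrix $\J$ and a vector $K\in\R^3$. The phase space is $\M=SO(3)\times\R^3$, with coordinates $(g,N)$, where $g$ maps the body frame to the space frame. We define $\omega$, $\Omega$ and $m$ as functions on $\M$ by
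\begin{equation}\label{Eq:N}
N=g\,m+\J\Omega,\qquad m=\I\omega+K,\qquad \Omega=g\omega .
\end{equation}
Equivalently, $\A\omega=g^TN-K$, where $\A=\I+g^T\J g$ is positive definite. We set
\[
\Delta=\sqrt{\det\A},\qquad H=\tfrac12(\omega,\A\omega)=\tfrac12(\omega,\I\omega)+\tfrac12(\Omega,\J\Omega).
\]

\begin{definition}
The {\it nonholonomic gyrostat} with data $(\I,\J,K)$ is the vector field $X_\nh$ on $\M$ given by $\dot g=g\hat\omega$, $\dot N=0$.
\end{definition}

For a unit vector $\Gamma$ and
\begin{equation}\label{Eq:Jball}
\J=D\,(1-\Gamma\Gamma^T),
\end{equation}
the vectors $M=g^TN$ and $\gamma=g^T\Gamma$ satisfy \eqref{Eq:Intro}. In this case $N$ is the angular momentum about the contact point, and $X_\nh$ describes the rolling ball modulo translations.

\begin{lemma}\label{L:Variation}
Let $\delta$ be the derivative along a tangent vector with $\delta g=g\hat\zeta$ and $\delta N=0$. Then
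\[
\delta\omega-g^T\delta\Omega=\omega\times\zeta,\qquad \I\,\delta\omega+g^T\J\,\delta\Omega=m\times\zeta,\qquad \delta H=(\zeta,\omega\times m).
\]
\end{lemma}

\begin{proof}
The first two identities are obtained by differentiating $\Omega=g\omega$ and $N=gm+\J\Omega$. Then $\delta H=(\omega,\I\,\delta\omega+g^T\J\,\delta\Omega)=(\omega,m\times\zeta)$.
\end{proof}

Taking $\zeta=\omega$, we see that $H$ is conserved and that
\begin{equation}\label{Eq:omegadot}
\dot\Omega=g\dot\omega,\qquad \A\dot\omega=m\times\omega .
\end{equation}
The critical points of $H$ on a level set of $N$ are the points where $m\times\omega=0$. They form an invariant set, on which $\omega$ is constant along the motion by \eqref{Eq:omegadot}. We call these motions {\it permanent rotations}.

\subsection{A line of gauge transformations}

Let $\theta$ be the $\R^3$-valued 1-form defined by $\hat\theta=dg\,g^{-1}$. For a function $G$ on $\M$ we write $dG=(\nabla G,\theta)+(\partial G,dN)$. For each $\mu\in\R$ consider the 2-form
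\[
\varpi_\mu(Z_1,Z_2)=\big(\theta(Z_1),dN(Z_2)\big)-\big(\theta(Z_2),dN(Z_1)\big)-\big(g(m-\mu\omega),\theta(Z_1)\times\theta(Z_2)\big).
\]
It is nondegenerate. The vector field $X^\mu_G$ defined by ${\bf i}_{X^\mu_G}\varpi_\mu=dG$ is given by
\begin{equation}\label{Eq:XG}
\theta(X^\mu_G)=\partial G,\qquad dN(X^\mu_G)=-\nabla G+\partial G\times g(m-\mu\omega),
\end{equation}
and $\{G_1,G_2\}_\mu=X^\mu_{G_2}(G_1)$ is an almost Poisson bracket.

\begin{proposition}\label{P:Gauge}
For every $\mu\in\R$ we have $X^\mu_H=X_\nh$.
\end{proposition}

\begin{proof}
From $2H=(g^TN-K,\A^{-1}(g^TN-K))$ we get $\partial H=\Omega$, and Lemma~\ref{L:Variation} gives $\nabla H=g(\omega\times m)$. Now substitute in \eqref{Eq:XG}.
\end{proof}

Observe that $\varpi_\mu=\varpi_0+\mu B$, where $B(Z_1,Z_2)=(\Omega,\theta(Z_1)\times\theta(Z_2))$ is semi-basic and ${\bf i}_{X_\nh}B=0$. So the brackets $\{\cdot,\cdot\}_\mu$ are related by {\it dynamical gauge transformations} in the sense of \cite{BG}. For the rolling ball, $\{\cdot,\cdot\}_0$ is the nonholonomic bracket reduced by translations, and $-DB$ is the 2-form used in \cite{Naranjo,Balseiro}.

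\subsection{Characteristic vector fields and Casimirs}

Each level set of $N$ is a copy of $SO(3)$. At a point where $m\neq\mu\omega$, the pull-back of $\varpi_\mu$ to this level set has a one-dimensional kernel, spanned by $g\,\widehat{(m-\mu\omega)}$. This suggests the following definition.

\begin{definition}
The {\it characteristic vector field} of $\varpi_\mu$ is the vector field $Y_\mu$ on $\M$ given by $\delta g=\Delta\, g\,\widehat{(m-\mu\omega)}$ and $\delta N=0$. We also set $Y=\Delta X_\nh$, so that $Y_\mu=Y_0-\mu Y$.
\end{definition}

By Lemma~\ref{L:Variation}, $Y$ and $Y_0$ are tangent to the common level sets of $N$ and $H$. Away from permanent rotations they form a frame of these surfaces. The flow of $Y$ is the motion in the time $\tau$ defined by
\begin{equation}\label{Eq:tau}
dt=\Delta\,d\tau .
\end{equation}
{\bf A prime will always denote the derivative along $Y$.} Derivatives with respect to $\lambda$ are written with a subscript.

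The rolling ball is invariant under the rotations about $\Gamma$, acting on $g$ and $N$ from the left. Let $Z$ be the generator of this $S^1$-action, so that $\theta(Z)=\Gamma$ and $dN(Z)=\Gamma\times N$. The functions
\[
c=(N,\Gamma),\qquad F=\tfrac12(N,N)
\]
are invariant, and $c$ is a horizontal gauge momentum. The next statement is the mechanism of \cite{Balseiro,GM} in our setting.

\begin{proposition}\label{P:Casimir}
Suppose that $\J$ is given by \eqref{Eq:Jball}. Then
\[
X^{-D}_c=Z,\qquad \Delta X^{-D}_H=Y,\qquad \Delta X^{-D}_F=Y_{-D}-D\Delta\,(\Omega,\Gamma)\,Z .
\]
In particular, $c$ is a Casimir of the bracket $\{\cdot,\cdot\}^\red_{-D}$ induced on $\M/S^1$.
\end{proposition}

\begin{proof}
By \eqref{Eq:N}, $g(m+D\omega)=N+D(\Omega,\Gamma)\Gamma$. The first and third identities now follow from \eqref{Eq:XG}, and the second one is Prop.~\ref{P:Gauge}.
\end{proof}

\section{Separation of variables}

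Throughout this section we fix $N$ and $h>0$. We denote by $\T\subset SO(3)$ the level set $H=h$, and by $\T^\circ\subset\T$ the analytic surface where $m\times\omega\neq0$.

\subsection{The pencil of quadrics}

On $\R^6=\R^3\oplus\R^3$ consider the bilinear form of signature $(3,3)$ and the linear form
\[
\langle\eta,\tilde\eta\rangle=(\eta_1,\tilde\eta_1)-(\eta_2,\tilde\eta_2),\qquad \ell(\eta)=(N,\eta_2)-(K,\eta_1).
\]
Both are extended complex-linearly when needed. We write $n=(K,N)\in\R^6$, so that $\ell=-\langle n,\cdot\rangle$, and we define the operators
\[
L_0=\begin{pmatrix}\I&0\\0&-\J\end{pmatrix},\qquad L\eta=L_0\eta+\frac{\ell(\eta)}{2h}\,n .
\]
They are self-adjoint for $\langle\cdot,\cdot\rangle$. The essential point is that $L$ is {\it constant} on $\T$.

Let us write \eqref{Eq:f} as $f=f_0\Phi$, where $f_0=\det(\I-\lambda)\det(\J+\lambda)$ and
\[
\Phi(\lambda)=2h-\ell\big((\lambda-L_0)^{-1}n\big).
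\]
Since $L-L_0$ has rank at most one, the characteristic polynomial $\chi(\lambda)=\det(\lambda-L)$ satisfies
\begin{equation}\label{Eq:chi}
f=-2h\,\chi .
\end{equation}

For $g\in SO(3)$ and $w\in\R^3$ let $[w]=(w,gw)\in\R^6$, and let $\E_g$ be the space of all such vectors. It is maximal isotropic, that is, $\E_g^\perp=\E_g$. We will study the map
\[
\xi=[\omega]=(\omega,\Omega):\T\to\R^6 .
\]
By \eqref{Eq:N} we have $\ell([w])=(\A\omega,w)$. Hence $\ell(\xi)=2h$ and
\begin{equation}\label{Eq:Lxi}
L\xi=(\I\omega+K,\;N-\J\Omega)=[m].
\end{equation}
Thus $(L-\mu)\xi=[m-\mu\omega]$: the pencil $L-\mu$ reproduces the characteristic directions of the line of 2-forms $\varpi_\mu$.

If $\delta$ is as in Lemma~\ref{L:Variation} and is tangent to $\T^\circ$, then $\ell(\delta\xi)=0$. So that lemma reads
\begin{equation}\label{Eq:Pairings}
\langle\delta\xi,[w]\rangle=(\omega\times\zeta,w),\qquad \langle L\,\delta\xi,[w]\rangle=(m\times\zeta,w)\qquad\mbox{for all } w\in\R^3 .
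\end{equation}

\begin{lemma}\label{L:Moments}
The function $u=\langle L^3\xi,\xi\rangle$ is positive on $\T^\circ$, and
\begin{equation}\label{Eq:u}
2h\,u=\Delta\,(m\times\omega,\omega').
\end{equation}
For $x=\xi/\sqrt u$, the vectors $x$, $Lx$, $x'$ form a basis of $\E_g$, and
\begin{equation}\label{Eq:Moments}
\begin{aligned}
&\langle L^kx,x\rangle=0\quad(k=0,1,2), &\qquad& \langle L^3x,x\rangle=1,\\
&\langle L^kx,x'\rangle=0\quad(k=0,1,2,3), && \langle x',x'\rangle=0,\qquad \langle Lx',x'\rangle=2h .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Eq:Lxi}, $u=\langle L[m],[m]\rangle=(m,\A m)-(m,\A\omega)^2/2h$. Since $2h=(\omega,\A\omega)$, we get
\[
2h\,u=(m,\A m)(\omega,\A\omega)-(m,\A\omega)^2=\Delta^2\big(m\times\omega,\A^{-1}(m\times\omega)\big)>0 .
\]
By \eqref{Eq:omegadot}, $\xi'=[\omega']$ and $\omega'=\Delta\,\A^{-1}(m\times\omega)$, which gives \eqref{Eq:u}. In particular $\omega,m,\omega'$ are independent, so $x,Lx,x'$ form a basis of $\E_g$.

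The isotropy of $\E_g$ gives the first three relations in \eqref{Eq:Moments} and also $\langle x',x'\rangle=0$. The relation $\langle L^3x,x\rangle=1$ is the normalization of $x$. Differentiating the first line of \eqref{Eq:Moments} gives $\langle L^kx,x'\rangle=0$ for $k\le3$. Finally, \eqref{Eq:Pairings} with $\zeta=\Delta\omega$ and $w=\omega'$ gives $\langle L\xi',\xi'\rangle=2hu$. Since $x'-\xi'/\sqrt u$ is a multiple of $x$, it follows that $\langle Lx',x'\rangle=2h$.
\end{proof}

\begin{remark}\label{R:Kummer}
The restriction of $\langle L\cdot,\cdot\rangle$ to $\E_g$ has determinant $\Delta^2(1-H/h)$, and on $\T$ its kernel contains $\xi$. Identify $SO(3)$ with projective space and $\langle\eta,\eta\rangle=0$ with the Klein quadric of lines. Then $\E_g$ is the set of lines through $g$. In classical language \cite{Hudson,GH}, $\T$ lies on the Kummer surface of the quadratic line complex $\langle L\eta,\eta\rangle=0$, and $\xi$ is the singular line at $g$. We will not use this interpretation in the proofs.
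\end{remark}

\subsection{The Lax pair and the separating variables}\label{Ss:Lax}

Let $R=(\lambda-L)^{-1}$. On $\T^\circ$ we define the polynomials in $\lambda$
\[
U=\chi\,\langle Rx,x\rangle,\qquad V=\chi\,\langle Rx,x'\rangle,\qquad W=\chi\,\langle Rx',x'\rangle .
\]
Expanding $R=\sum_{k\geq0}L^k\lambda^{-k-1}$ and using \eqref{Eq:Moments}, we see that
\begin{equation}\label{Eq:Degrees}
U=\lambda^2+u_1\lambda+u_2,\qquad \deg V\le1,\qquad W=2h\lambda^4+\cdots .
\end{equation}
The Sherman--Morrison formula for $R$ expresses $U$ in the mechanical variables:
\begin{equation*}
\begin{split}
2hu\,U=f_0\Big\{&\Phi\,\Big[\big(\omega,(\I-\lambda)^{-1}\omega\big)+\big(\Omega,(\J+\lambda)^{-1}\Omega\big)\Big]\\
&+\Big[\big(K,(\I-\lambda)^{-1}\omega\big)+\big(N,(\J+\lambda)^{-1}\Omega\big)\Big]^2\Big\}.
\end{split}
\end{equation*}

\begin{proposition}\label{P:Lax}
On $\T^\circ$ we have
\begin{equation}\label{Eq:Curve}
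V^2-UW=f .
\end{equation}
Moreover, if $q$ is the polynomial part of $W/U$, the motion satisfies the Lax equation
\[
\begin{pmatrix}V&-U\\W&-V\end{pmatrix}'=\left[\begin{pmatrix}0&1\\-q&0\end{pmatrix},\begin{pmatrix}V&-U\\W&-V\end{pmatrix}\right].
\]
\end{proposition}

\begin{proof}
The function $G=\langle Rx,x\rangle\langle Rx',x'\rangle-\langle Rx,x'\rangle^2$ is a linear combination of $2\times2$ minors of $R$, with coefficients that do not depend on $\lambda$. By Jacobi's theorem on the minors of an inverse matrix, $\chi G$ is a polynomial in $\lambda$. By \eqref{Eq:Moments}, $G=2h\lambda^{-6}+O(\lambda^{-7})$ at infinity. Therefore $\chi G=2h$, and $UW-V^2=\chi^2G=-f$ by \eqref{Eq:chi}.

For the second claim, consider the four-dimensional space orthogonal to $x$ and $x'$. By \eqref{Eq:Moments} it contains $\E_g$, $L^2x$ and $x''$. Also $L^2x\notin\E_g$, because $\langle L^2x,Lx\rangle=1$. Hence
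\[
x''=-q(L)x+a\,x'
\]
for a scalar $a$ and a polynomial $q$ of degree at most two. Pair this equation with $Lx'$. Since $\langle Lx',x'\rangle=2h$ is constant, \eqref{Eq:Moments} gives $a=0$.

The operator $R\,q(L)-q(\lambda)R$ is a polynomial of degree at most one in $L$. So \eqref{Eq:Moments} gives
\begin{equation}\label{Eq:Mumford}
U'=2V,\qquad V'=W-qU,\qquad W'=-2qV .
\end{equation}
This is the Lax equation. Since $\deg V'\le1$, the polynomial $q$ is the polynomial part of $W/U$.
\end{proof}

\begin{definition}
The {\it separating variables} are the roots $\lambda_1,\lambda_2$ of $U$, together with $y_j=-V(\lambda_j)$.
\end{definition}

The roots are real or complex conjugate. By \eqref{Eq:Curve}, the points $P_j=(\lambda_j,y_j)$ lie on the curve $y^2=f(\lambda)$.

\begin{theorem}\label{T:Separation}
At the points of $\T^\circ$ where $\lambda_1\neq\lambda_2$ we have, for $\{j,k\}=\{1,2\}$,
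\begin{equation}\label{Eq:Dubrovin}
Y(\lambda_j)=\frac{2y_j}{\lambda_j-\lambda_k},\qquad Y_\mu(\lambda_j)=(\lambda_k-\mu)\,\frac{2y_j}{\lambda_j-\lambda_k}.
\end{equation}
\end{theorem}

\begin{proof}
For any derivative $\delta$, the value of $\delta U$ at $\lambda=\lambda_j$ is $-(\lambda_j-\lambda_k)\,\delta\lambda_j$. So the first equation follows from $U'=2V$. For the second one it is enough to treat $\mu=0$.

Let $\delta=Y_0$. We apply \eqref{Eq:Pairings} with $\zeta=\Delta m$ and with $\zeta=\Delta\omega$, obtaining
\[
\langle\delta\xi,[w]\rangle=\Delta(\omega\times m,w)=-\langle L\xi',[w]\rangle,\qquad \langle L\,\delta\xi,[w]\rangle=0 .
\]
Thus $\delta\xi+L\xi'$ and $L\,\delta\xi$ belong to $\E_g^\perp=\E_g$. The same holds with $x$ in place of $\xi$, because $x,Lx\in\E_g$. By Lemma~\ref{L:Moments} we may write
\[
\delta x=-Lx'+a_0\,x+a_1\,x'+a_2\,Lx .
\]
By \eqref{Eq:Moments}, the conditions $\langle L\,\delta x,Lx\rangle=0$ and $\langle L\,\delta x,x'\rangle=0$ give
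\[
a_2=0,\qquad 2h\,a_1=\langle L^2x',x'\rangle .
\]
If $\chi=\lambda^6+\chi_1\lambda^5+\cdots$, it follows that $W=2h\big(\lambda^4+(\chi_1+a_1)\lambda^3+\cdots\big)$. Comparing the coefficients of $\lambda^5$ in $UW=2h\chi+V^2$, we find $a_1=-u_1$.

Since $RL=\lambda R-1$ and $\langle x,x'\rangle=0$, we conclude that
\[
\delta U=2\chi\,\langle Rx,\delta x\rangle=-2(\lambda+u_1)V+2a_0U .
\]
At $\lambda=\lambda_j$ we have $\lambda_j+u_1=-\lambda_k$, so the right hand side equals $-2\lambda_ky_j$. This proves \eqref{Eq:Dubrovin}.
\end{proof}

In particular, $\lambda_k$ is the value of the gauge parameter $\mu$ for which $Y_\mu$ leaves the other variable $\lambda_j$ stationary.

\subsection{Linearization on the Jacobian}

So far we have made no assumption on $f$. From now on we will need its roots to be simple, so we first check that this is the general case. We call a pair formed by a symmetric matrix and a vector {\it axisymmetric} if both are preserved by all rotations about some axis.

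\begin{proposition}\label{P:Generic}
If neither $(\I,K)$ nor $(\J,N)$ is axisymmetric, then $f$ has six simple roots for all but finitely many $h>0$.
\end{proposition}

\begin{proof}
Write $\Phi=2h-a/b$, where $a$ and $b$ are coprime polynomials independent of $h$. The roots of $b$ are simple. They are the eigenvalues of $L_0$ such that $n$ has a nonzero component in the corresponding eigenspace. Then $f=(f_0/b)(2hb-a)$.

The matrices $\I$ and $-\J$ have no common eigenvalue. So the hypothesis says that no eigenvalue of $L_0$ has multiplicity three, and that each double eigenvalue is a root of $b$. Hence the polynomial $f_0/b$ has simple roots. The factor $2hb-a$ has simple roots unless $2h$ is a critical value of $a/b$. Finally, each root of $f_0/b$ is a root of $2hb-a$ for at most one $h$.
\end{proof}

Suppose that $f$ has simple roots $e_1,\dots,e_6$. Let $C$ be the compact curve of genus two defined by $y^2=f(\lambda)$, and let $\infty_\pm$ be its points at infinity. We write $\Jac(C)=\C^2/\Lambda$, with coordinates $z=(z_1,z_2)$ given by the integrals of $d\lambda/2y$ and $\lambda\,d\lambda/2y$.

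Let $v_1,\dots,v_6\in\C^6$ be eigenvectors of $L$ with $\langle v_i,v_j\rangle=\delta_{ij}$, and let $x_i=\langle x,v_i\rangle$. Then
\begin{equation}\label{Eq:Residues}
U(e_i)=\chi_\lambda(e_i)\,x_i^2,\qquad V(e_i)=\chi_\lambda(e_i)\,x_ix_i',\qquad W(e_i)=\chi_\lambda(e_i)\,(x_i')^2 .
\end{equation}

\begin{theorem}\label{T:Linear}
Suppose that $f$ has simple roots. Then $\T=\T^\circ$, and the map
\[
z=[P_1+P_2-\infty_+-\infty_-]:\ \T\to\Jac(C)
\]
is an immersion that omits the origin and satisfies
\begin{equation}\label{Eq:Linear}
Y(z)=(0,1),\qquad Y_\mu(z)=-(1,\mu).
\end{equation}
In particular, the vector fields $Y$ and $Y_\mu$, $\mu\in\R$, commute with each other, and each component of $\T$ is a torus.
\end{theorem}

\begin{proof}
If $m\times\omega=0$ at a point of $\T$, then $\xi$ is an isotropic eigenvector of $L$ by \eqref{Eq:Lxi}. This is impossible for a self-adjoint operator with simple spectrum. So $\T=\T^\circ$ is a compact surface.

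If $\lambda_1=\lambda_2$, then $P_1=P_2$ and $y_1\neq0$, since otherwise \eqref{Eq:Curve} would give a double root of $f$. Thus $P_2$ is never the image of $P_1$ under the hyperelliptic involution, which means that $z\neq0$. The map $z$ is smooth where $\lambda_1\ne\lambda_2$, since there each $P_j$ is smooth. Near a point where $\lambda_1=\lambda_2$, it is a symmetric holomorphic function of $\lambda_1,\lambda_2$, and hence a holomorphic function of $u_1,u_2$.

Next we show that the open set where $(\lambda_1-\lambda_2)\,y_1y_2\neq0$ is dense. If $U=(\lambda-\lambda_1)^2$ on an open set, then $U'=2V$ gives $y_1=0$, which we have just excluded. If $U(e_i)=0$ on an open set, then $x_i=x_i'=0$ there. By \eqref{Eq:Residues} the three polynomials $U,V,W$ then vanish at $e_i$, and $f$ has a double root, a contradiction.

On this dense set,
\[
dz_1=\frac{d\lambda_1}{2y_1}+\frac{d\lambda_2}{2y_2},\qquad dz_2=\frac{\lambda_1d\lambda_1}{2y_1}+\frac{\lambda_2d\lambda_2}{2y_2},
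\]
and \eqref{Eq:Linear} follows from \eqref{Eq:Dubrovin}. By continuity it holds on all of $\T$. So $dz$ is injective and maps the frame $Y,Y_0$ to constant vectors, whence $[Y,Y_0]=0$. A compact connected surface with a commuting frame is a torus.
\end{proof}

\subsection{The solution in theta functions}

We use the following standard facts on curves of genus two (see \cite{GH,Mumford}). The map $P_1+P_2\mapsto z$ from $\mathrm{Sym}^2C$ to $\Jac(C)$ is an isomorphism over the complement of the origin. For each Weierstrass point $\mathsf e_i=(e_i,0)$, the smooth curve $\Theta_i=\{[P-\mathsf e_i]:P\in C\}$ is the zero divisor of one of the six theta functions with odd characteristic. We regard this function as an odd entire function $\vartheta_i$ of our coordinates $z\in\C^2$. The quotients $\vartheta_i^2/\vartheta_j^2$ are $\Lambda$-periodic.

The next lemma is classical. We include a proof in order to fix the constants.

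\begin{lemma}\label{L:Theta}
The derivatives $\partial\vartheta_i/\partial z_2$ do not vanish at the origin. Set
\[
\sigma_i(z)=\frac{\vartheta_i(z)}{(\partial\vartheta_i/\partial z_2)(0)} .
\]
Then, as meromorphic functions on $\mathrm{Sym}^2C$,
\[
\frac{(\lambda_1-e_i)(\lambda_2-e_i)}{(\lambda_1-e_j)(\lambda_2-e_j)}=\frac{\sigma_i(z)^2}{\sigma_j(z)^2}.
\]
\end{lemma}

\begin{proof}
Let $i\neq j$. Since $2\mathsf e_i\sim\infty_++\infty_-$, the left hand side defines a meromorphic function on $\Jac(C)$ with divisor $2\Theta_i-2\Theta_j$. So it equals $c_{ij}\vartheta_i^2/\vartheta_j^2$ for a constant $c_{ij}\ne0$.

Fix a general point $P_1=(\lambda,y)$ and let $P_2$ tend to $(\lambda,-y)$. Then $z$ tends to $0$ in the direction $(1,\lambda)$. The curves $\Theta_i$ are smooth, so $d\vartheta_i(0)\neq0$, and in the limit we get
\[
\frac{(\lambda-e_i)^2}{(\lambda-e_j)^2}=c_{ij}\,\frac{\big(\partial_{z_1}\vartheta_i(0)+\lambda\,\partial_{z_2}\vartheta_i(0)\big)^2}{\big(\partial_{z_1}\vartheta_j(0)+\lambda\,\partial_{z_2}\vartheta_j(0)\big)^2}.
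\]
Comparing zeros and poles shows that $\partial_{z_2}\vartheta_i(0)\neq0$. Letting $\lambda\to\infty$ then determines $c_{ij}$.
\end{proof}

Fix a point of $\T$ and a representative $z^0\in\C^2$ of its image in $\Jac(C)$. By Theorem~\ref{T:Linear}, the joint flow of $-Y_0$ and $Y$ starting at this point is a real analytic covering of its component by $\R^2$. We use it to parametrize this component by $z\in z^0+\R^2$.

\begin{theorem}\label{T:Theta}
Suppose that $f$ has simple roots. Let ${\bf c}_i\in\C^6$ be the eigenvector of $L$ with eigenvalue $e_i$, determined up to sign by $\langle{\bf c}_i,{\bf c}_i\rangle=-1/f_\lambda(e_i)$. Then, for a suitable choice of the signs,
\begin{equation}\label{Eq:Solution}
(\omega,\Omega)=2h\,\frac{\sum_{i=1}^6\sigma_i(z)\,{\bf c}_i}{\sum_{i=1}^6\sigma_i(z)\,\ell({\bf c}_i)}\qquad\mbox{for all } z\in z^0+\R^2 .
\end{equation}
With $m=\I\omega+K$ and $\tilde m=N-\J\Omega$, the attitude of the body is
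\begin{equation}\label{Eq:Attitude}
g=\big(\,\Omega\ \big|\ \tilde m\ \big|\ \Omega\times\tilde m\,\big)\,\big(\,\omega\ \big|\ m\ \big|\ \omega\times m\,\big)^{-1},
\end{equation}
where each matrix is given by its columns. The motion is given by $z=z^0+(0,\tau)$ and $t=\int\Delta\,d\tau$.
\end{theorem}

\begin{proof}
By \eqref{Eq:Residues} and Lemma~\ref{L:Theta},
\[
f_\lambda(e_i)\,x_i^2\,\sigma_1^2=f_\lambda(e_1)\,x_1^2\,\sigma_i^2\qquad\mbox{on } z^0+\R^2 .
\]
All these functions are real analytic on a connected set, and neither $x_1$ nor $\sigma_1$ vanishes identically. So we can take square roots with a constant sign for each $i$. This shows that $x=\sum x_iv_i$ is everywhere linearly dependent with $\sum\sigma_i{\bf c}_i$, for a suitable choice of the signs.

The last sum does not vanish. Indeed, $z\neq0$ in $\Jac(C)$, so the divisor $P_1+P_2$ is determined by $z$, and $z$ lies on at most two of the curves $\Theta_i$. Therefore $\xi$ is a multiple of this sum, and the factor is fixed by $\ell(\xi)=2h$. This proves \eqref{Eq:Solution}.

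Formula \eqref{Eq:Attitude} holds because $g\omega=\Omega$, $gm=\tilde m$ and $\omega\times m\neq0$. The last claim follows from \eqref{Eq:tau} and \eqref{Eq:Linear}.
\end{proof}

The vectors ${\bf c}_i$ are elementary. Suppose that $f_0(e_i)\neq0$, so that $\Phi(e_i)=0$, and let $w_i=(e_i-L_0)^{-1}n$. Then $\ell(w_i)=2h$ and $Lw_i=e_iw_i$. Also $\langle w_i,w_i\rangle=-\Phi_\lambda(e_i)=-f_\lambda(e_i)/f_0(e_i)$. Hence
\begin{equation}\label{Eq:ci}
{\bf c}_i=\kappa_i\,\big((e_i-\I)^{-1}K,\ (e_i+\J)^{-1}N\big),\qquad \ell({\bf c}_i)=2h\kappa_i,\qquad \kappa_i=\frac{\sqrt{f_0(e_i)}}{f_\lambda(e_i)} .
\end{equation}

\begin{remark}
When $f$ has a multiple root, Prop.~\ref{P:Lax} and Theorem~\ref{T:Separation} still hold, but we do not work out the degenerate forms of \eqref{Eq:Solution}. By Prop.~\ref{P:Generic}, this only concerns axisymmetric data and finitely many energies for each $N$.
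\end{remark}

\section{Particular examples: the Chaplygin ball, the spherical support and the Veselova problem}

\subsection{The Chaplygin ball with a gyrostat}

\subsubsection{Preliminaries and explicit solution}

Let $\J$ be given by \eqref{Eq:Jball} with $D>0$, and let $\I=\mathrm{diag}(I_1,I_2,I_3)$. Setting $A(\lambda)=\lambda\det(\I-\lambda)$, we have $f=(\lambda+D)^2A\,\Phi$, where
\begin{equation}\label{Eq:Phiball}
\Phi(\lambda)=2h-\sum_{k=1}^3\frac{K_k^2}{I_k-\lambda}-\frac{2F-c^2}{\lambda+D}-\frac{c^2}{\lambda}.
\end{equation}
The pair $(\J,N)$ is axisymmetric exactly when $N$ is vertical. So Prop.~\ref{P:Generic} and Theorem~\ref{T:Theta} give the following.

\begin{corollary}\label{C:Ball}
Suppose that $(\I,K)$ is not axisymmetric. For each non-vertical $N$ and all but finitely many $h>0$, every motion of the Chaplygin ball with a gyrostat is given by \eqref{Eq:Solution} and \eqref{Eq:Attitude}.
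\end{corollary}

One of the roots of $f$ is $e_6=-D$. Its eigenvector is $(0,\nu)$, where $\nu$ is the unit vector along $\Gamma\times N$, and $\ell$ vanishes on it. If the $I_k$ are distinct and $c\,K_1K_2K_3\neq0$, the other five roots are the zeros of $\Phi$. Then \eqref{Eq:Solution} and \eqref{Eq:ci} give
\[
\omega_k=K_k\,\frac{\displaystyle\sum_{i=1}^5\frac{\kappa_i\,\sigma_i(z)}{e_i-I_k}}{\displaystyle\sum_{i=1}^5\kappa_i\,\sigma_i(z)},\qquad
\Omega=\frac{\displaystyle\sum_{i=1}^5\kappa_i\,\sigma_i(z)\,(e_i+\J)^{-1}N+\frac{\sigma_6(z)\,\nu}{\sqrt{f_\lambda(-D)}}}{\displaystyle\sum_{i=1}^5\kappa_i\,\sigma_i(z)} .
\]
For a ball of radius $r$, the position of the center is $r\int\Delta\,\Omega\times\Gamma\,d\tau$.

\begin{remark}
For $K=0$, commuting vector fields on the invariant tori were constructed in \cite{Duistermaat}. If also $c=0$, the roots of $f$ are $I_1,I_2,I_3,0,-D$ and $F/h-D$. After the substitution $\lambda\mapsto1/(\lambda+D)$ they become the branch points of Chaplygin's quadratures. Note that our construction does not pass through a reduction to the case $c=0$.
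\end{remark}

\subsubsection{Casimirs and canonical variables}

The quotient $\M/S^1$ has coordinates $(M,\gamma)=(g^TN,g^T\Gamma)$. On it consider the bracket
\[
\{\cdot,\cdot\}=\Delta\,\{\cdot,\cdot\}^\red_{-D}.
\]
From \eqref{Eq:XG} we compute
\begin{gather*}
\{M_i,M_j\}=-\Delta\,\varepsilon_{ijk}\big(M_k-D(\omega,\gamma)\gamma_k\big),\\
\{M_i,\gamma_j\}=-\Delta\,\varepsilon_{ijk}\gamma_k,\qquad \{\gamma_i,\gamma_j\}=0 .
\end{gather*}
Up to a constant factor, this is the bracket of \cite[Sec.~4]{BBM}, where it is shown to satisfy the Jacobi identity. Its symplectic leaves are the four-dimensional level sets of the Casimir $c$.

Rotating $g$ and $N$ about $\Gamma$ conjugates $L$ by an isometry. So $U$ and $V$ descend to $\M/S^1$. Let $\mathcal O\subset\M/S^1$ be the open set where $H>0$, the roots of $f$ are simple, and
\[
(\lambda_1-\lambda_2)\,y_1y_2\,A(\lambda_1)A(\lambda_2)\neq0 .
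\]
On $\mathcal O$ we have $\lambda_j\neq-D$, because $f(-D)=0$. If $(\I,K)$ is not axisymmetric, $\mathcal O$ is dense. This follows from Prop.~\ref{P:Generic}, the proof of Theorem~\ref{T:Linear}, and the fact that $\lambda_j'\neq0$ where $y_j\neq0$.

\begin{theorem}\label{T:Darboux}
On $\mathcal O$, the functions $\lambda_j$ and
\[
p_j=\frac{y_j}{2(\lambda_j+D)A(\lambda_j)}
\]
satisfy $\{\lambda_1,\lambda_2\}=\{p_1,p_2\}=0$ and $\{\lambda_j,p_k\}=\delta_{jk}$, together with the separated equations
\begin{equation}\label{Eq:HJ}
4A(\lambda_j)\,p_j^2+\sum_{k=1}^3\frac{K_k^2}{I_k-\lambda_j}+\frac{2F-c^2}{\lambda_j+D}+\frac{c^2}{\lambda_j}=2H,\qquad j=1,2 .
\end{equation}
\end{theorem}

\begin{proof}
Equation \eqref{Eq:HJ} is $y_j^2=f(\lambda_j)$, by \eqref{Eq:Phiball}. Fix a leaf, let $\varpi$ be its symplectic form, and let $\varpi_\sep=\sum_jd\lambda_j\wedge dp_j$. We have to show that $\varpi=\varpi_\sep$.

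First we compare their hamiltonian vector fields. By \eqref{Eq:HJ}, $p_j$ is locally a function of $(\lambda_j,H,F)$, with $\partial p_j/\partial H=(\lambda_j+D)/2y_j$ and $\partial p_j/\partial F=-1/2y_j$. Hence
\[
\varpi_\sep=(\alpha_2+D\alpha_1)\wedge dH-\alpha_1\wedge dF,\qquad \alpha_k=\sum_j\frac{\lambda_j^{k-1}d\lambda_j}{2y_j}.
\]
By Prop.~\ref{P:Casimir}, the hamiltonian vector fields of $H$ and $F$ for $\varpi$ are the projections of $Y$ and $Y_{-D}$. By \eqref{Eq:Linear}, the pair $(\alpha_1,\alpha_2)$ takes the values $(0,1)$ and $(-1,D)$ on them. So these two vector fields are independent, and their contractions with $\varpi_\sep$ are also $dH$ and $dF$. They span $\ker dH\cap\ker dF$ on the leaf, and therefore
\[
\varpi-\varpi_\sep=\phi\,dH\wedge dF
\]
for a function $\phi$. Both forms are closed, so $\phi$ is locally constant on the level surfaces of $(H,F)$.

Next we show that $\phi=0$ by a parity argument. The function $\Delta^2$ and the coefficients of $U$ are rational in $(M,\gamma)$, and $V=\frac12\Delta\,X_\nh(U)$. The form $\sum p_jd\lambda_j$ is symmetric in the two roots, so it is $\Delta$ times a rational 1-form, regular on $\mathcal O$. It follows that $\varpi_\sep$ is $\Delta$ times a rational 2-form. The same is true of $\varpi$, by the formulas for the bracket. Hence $\phi/\Delta$ is a rational function of $(M,\gamma)$, regular on $\mathcal O$.

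Now fix $N$ and $h$, and parametrize a component of $\T$ as in Theorem~\ref{T:Theta}. The functions $\sigma_i$ are odd. So \eqref{Eq:Solution} and \eqref{Eq:Attitude} extend $\xi$ and $g$, and hence $u$, $M$, $\gamma$ and $\phi/\Delta$, to {\it even} meromorphic functions of $z\in\C^2$. On the other hand, \eqref{Eq:u} gives
\[
\Delta=\frac{2hu}{(m\times\omega,\ \partial\omega/\partial z_2)},
\]
which is {\it odd}. Thus $\phi$ extends to an odd meromorphic function on $\C^2$ that is constant on an open subset of $z^0+\R^2$. Such a function is constant, and therefore zero.
\end{proof}

So the gauge transformation that makes $c$ a Casimir also gives the Poisson structure in which the Hamilton--Jacobi equation separates, for every value of $c$ and $K$.

\subsection{The gyrostat in a spherical support}

Consider a balanced body with a spherical surface and a fixed center, which touches without slipping any number of homogeneous balls with fixed centers \cite{Fedorov88,BKM}. Let $\Gamma_k$ be the unit vectors pointing to the contact points. If the body carries a rotor, its motion is that of the nonholonomic gyrostat with
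\[
\J=\sum_kD_k\,(1-\Gamma_k\Gamma_k^T),
\]
where $D_k>0$ is the moment of inertia of the $k$-th ball times the squared ratio of the radii of the body and of that ball. Since $\J$ was arbitrary in Section~3, we obtain:

\begin{corollary}\label{C:Support}
If neither $(\I,K)$ nor $(\J,N)$ is axisymmetric, then for all but finitely many $h>0$ the motion of the gyrostat in a spherical support is given by \eqref{Eq:Solution} and \eqref{Eq:Attitude}.
\end{corollary}

For general data no root of $f$ is a root of $f_0$, and all six vectors ${\bf c}_i$ are given by \eqref{Eq:ci}.

\subsection{The Veselova problem with a gyrostat}

Consider a gyrostat with a fixed point, subject to the constraint $(\omega,\gamma)=d$, where $\gamma=g^T\Gamma$ and $d$ is a constant. With $m=\I\omega+K$ and a multiplier $\varrho$, the equations are
\begin{equation}\label{Eq:Veselova}
\dot m=m\times\omega+\varrho\,\gamma,\qquad \dot g=g\hat\omega,\qquad (\omega,\gamma)=d .
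\end{equation}
For $d=0$ and $\I$ replaced by $\I+D$, they also describe a ball with a rotor that rolls on a plane without slipping or twisting.

For $K=0$, Fedorov \cite{Fedorov89} found that the Veselova problem and the Chaplygin ball share their invariant tori. This correspondence survives the addition of a rotor, provided that $K$ is transformed too. Choose $0<\epsilon<\min I_k$ and consider the auxiliary Chaplygin ball with
\[
\tilde\I=(\I-\epsilon)^{-1},\qquad \tilde K=-\tilde\I K,\qquad \tilde D=1/\epsilon .
\]
We mark with a tilde the objects that belong to it, and we write $\Pi=1-\Gamma\Gamma^T$.

\begin{corollary}\label{C:Veselova}
Along a solution of \eqref{Eq:Veselova}, the vector $\tilde N=d\,\Gamma+\epsilon^{-1}\Pi gm$ is constant, and $(g,\tilde N)$ is an integral curve of $\tilde\Delta^{-1}\tilde Y_0$. Consequently, if $\tilde h>0$ and $\tilde f$ has simple roots, the attitude $g$ is given by \eqref{Eq:Solution} and \eqref{Eq:Attitude} for the auxiliary ball, with
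\[
z=z^0-(\tau,0),\qquad dt=\tilde\Delta\,d\tau .
\]
\end{corollary}

\begin{proof}
By \eqref{Eq:Veselova}, $\frac{d}{dt}(gm)=\varrho\,\Gamma$, so $\tilde N$ is constant. Let $\tilde\omega=m-\epsilon\omega$. Then $\tilde\I\tilde\omega+\tilde K=\omega$, and
\[
g(\tilde\I\tilde\omega+\tilde K)+\tilde D\,\Pi g\tilde\omega=g\omega-\Pi g\omega+\epsilon^{-1}\Pi gm=\tilde N .
\]
Comparing with \eqref{Eq:N}, we see that $\tilde\omega$ is the angular velocity of the auxiliary ball at $(g,\tilde N)$, and that its body momentum is $\omega$. So $\dot g=g\hat\omega$ is the equation of $\tilde\Delta^{-1}\tilde Y_0$. The last claim follows from Theorems \ref{T:Linear} and \ref{T:Theta}.
\end{proof}

The auxiliary pair $(\tilde\I,\tilde K)$ is axisymmetric exactly when $(\I,K)$ is. So by Prop.~\ref{P:Generic} the corollary applies to the general motion of every gyrostat without axial symmetry.

\end{document}
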